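\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\bi}{\bar{\imath}}
\DeclareMathOperator{\Capa}{Cap}

\title{Thick points and exceptional local times for systems of non-linear stochastic heat equations in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

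\begin{document}
\maketitle

\begin{abstract}
Let $u(t,x)$ solve a system of four non-linear stochastic heat equations on an interval, driven by space-time white noise, with bounded Lipschitz coefficients and an elliptic noise matrix $\sigma$. Four is the critical dimension for local times of $t\mapsto u(t,x)$. We prove that the occupation measure $\nu$ of this process satisfies, almost surely,
\[
\lim_{\e\to0}\ \sup_{\xi\in\R^4}\frac{\nu(B(\xi,\e))}{\e^4\log^2\e}=\frac{2\pi}{\min_t|\det\sigma(u(t,x))|},
\]
and we compute the Hausdorff dimension of its thick points. We also construct continuous renormalized local times at exceptional levels, and find the dimension of the set of these levels. It follows that the points visited uncountably often form a set of dimension $4$. These results extend theorems of Dembo, Peres, Rosen and Zeitouni and of Dvoretzky, Erd\H{o}s and Kakutani on planar Brownian motion to a process that is neither Markovian nor Gaussian. The proof rests on an evolution equation in the scale variable and on a ratio ergodic theorem that is uniform in the level.
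\end{abstract}

\section{Introduction and main results}

Let $u=(u_1,\dots,u_d)$ be the solution of the system
\begin{equation}\label{SHE}
\frac{\partial u_k}{\partial t}(t,x)=\frac{\partial^2u_k}{\partial x^2}(t,x)+b_k(u(t,x))+\sum_{l=1}^d\sigma_{k,l}(u(t,x))\dot W^l(t,x),\qquad 1\le k\le d,
\end{equation}
on $[0,T]\times[0,1]$, with zero initial value and Neumann boundary conditions. The $\dot W^l$ are independent space-time white noises. We work under two hypotheses.

\smallskip
\noindent\textbf{A1}\; The functions $\sigma$ and $b$ are bounded and Lipschitz.

\noindent\textbf{A2}\; There is $c>0$ such that $|\sigma(\xi)z|\ge c|z|$ for all $\xi,z\in\R^d$.
\smallskip

Fix $x\in(0,1)$, put $X_t=u(t,x)$, and let $\nu_J(A)=\lambda\{t\in J: X_t\in A\}$, where $\lambda$ is Lebesgue measure. For smooth coefficients, Boufoussi and Nachit \cite{BN} showed that $X$ has a jointly continuous local time when $d\le3$, and no square integrable local time when $d\ge4$. Our purpose is to describe $\nu_J$ in the critical dimension $d=4$, and to find what remains of the local time there.

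Earlier work on critical dimensions for such processes concerns mainly polarity and the size of the range. See \cite{Tal,DMX1,HLX} for Gaussian fields and \cite{DKN,DMX2,DNP} for non-linear heat equations. For fractional Brownian motion there are also limit laws for the time spent near one fixed point \cite{Kono,KK}.

Much more is known for planar Brownian motion, which is critical in the same sense. Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} proved that the largest time spent in a disc of radius $\e$ is asymptotic to $2\e^2\log^2\e$, and computed the dimension of the thick points. This settled conjectures of Perkins and Taylor \cite{PT} and of Erd\H{o}s and Taylor \cite{ET}. Points of uncountable multiplicity were found by Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK}, and local times at such points were constructed in \cite{BBK,AHS}; see also \cite{Jego}. These proofs, and the extension to the Cauchy process in \cite{Dav}, use the strong Markov property. The process $X$ is not Markovian and is not a semimartingale. We know of no analogue of these theorems for $X$, even when the equation is linear.

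From now on $d=4$. Let $B(\xi,\e)$ be the closed Euclidean ball, write $\dim$ for Hausdorff dimension, and set
\[
\LL_\e(\xi,J)=\frac{2|\det\sigma(\xi)|}{\pi}\cdot\frac{\nu_J(B(\xi,\e))}{\e^4\log^2\e}.
\]
We say that $X$ has a \emph{renormalized local time at $\xi$ on $[s,s']$} if $t\mapsto\LL_\e(\xi,[s,t])$ converges uniformly on $[s,s']$ as $\e\to0$. The limit is continuous and nondecreasing, and its value at $s'$ is called its \emph{mass}. Let $\mathcal R(\alpha,J)$ be the set of $\xi$ at which $X$ has a renormalized local time of mass at least $\alpha$ on some subinterval of $J$.

\begin{thm}\label{main}
Assume \textbf{A1}, \textbf{A2} and $d=4$. Almost surely, the following hold for every compact interval $J\subset[0,T]$ of positive length and every $\alpha\in(0,4)$.
\begin{description}
\item[(i)] $\lim_{\e\to0}\sup_{\xi}\LL_\e(\xi,J)=4$, and
\begin{equation}\label{ETlaw}
\lim_{\e\to0}\ \sup_{\xi\in\R^4}\frac{\nu_J(B(\xi,\e))}{\e^4\log^2\e}=\frac{2\pi}{\min_{t\in J}|\det\sigma(X_t)|}.
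\end{equation}
\item[(ii)] $\displaystyle\dim\{\xi:\limsup_{\e\to0}\LL_\e(\xi,J)\ge\alpha\}=\dim\{\xi:\liminf_{\e\to0}\LL_\e(\xi,J)\ge\alpha\}=4-\alpha$.
\item[(iii)] $\dim\mathcal R(\alpha,J)=4-\alpha$.
\end{description}
\end{thm}

Part (iii) has the following consequence for the level sets.

\begin{cor}\label{mult}
Almost surely, for every $J$ as above, the set of $\xi$ for which $\{t\in J:u(t,x)=\xi\}$ has the cardinality of the continuum has Hausdorff dimension $4$.
\end{cor}

On the way we prove a ratio ergodic theorem that holds at all levels at once. It shows that balls play no special role in Theorem \ref{main}.

\begin{thm}\label{ratio}
Assume \textbf{A1}, \textbf{A2} and $d=4$. Let $f:\R^4\to\R$ be a bounded Borel function with compact support, continuous almost everywhere. Almost surely,
\[
\lim_{\e\to0}\ \sup_{\xi\in\R^4,\ t\le T}\left|\frac{\pi|\det\sigma(\xi)|}{\e^4\log^2\e}\int_0^tf\Big(\frac{X_s-\xi}{\e}\Big)ds-\LL_\e(\xi,[0,t])\int f\right|=0.
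\]
\end{thm}

Here is the idea of the proof. We define an approximate local time $\ell_k$ at scale $e^{-k}$ from the prediction of $X$ at a time $e^{-4k}$ ahead. It\^o's formula shows that $\partial_k\ell_k$ is, up to a small error, a martingale $N_k$ in the time variable. The main estimate is
\[
\langle N_i,N_j\rangle\approx\frac{2\,\ell_j}{\cosh^2(2(i-j))},
\]
with errors small enough to be handled at all levels simultaneously. Thus $k\mapsto\ell_k$ imitates the Feller diffusion $d\ell=\sqrt{2\ell}\,dB$, which reaches $\alpha n^2$ at time $n$ with probability about $e^{-\alpha n}$. There are about $e^{4n}$ balls of radius $e^{-n}$, and this explains the number $4-\alpha$. We have no filtration in $k$. All martingales run in physical time, which is why the non-linearity can be treated without Malliavin calculus.

Several ingredients come from elsewhere. For planar Brownian motion the Feller diffusion appears exactly, through the Ray--Knight theorem for local times of circles; see \cite{Jego}. Splitting an additive functional into martingales indexed by a time lag is familiar from \cite{CG,Le}, and is applied to occupation measures of Volterra processes in \cite{Fri}. Freezing the coefficient over short times is the local linearization of, for example, \cite{FKM}. Our truncated second moment follows the pattern of \cite{Ber}.

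Section 2 collects standard facts. Section 3 develops the evolution equation and the ergodic estimate. Theorem \ref{ratio} is proved in Section 4, and Theorem \ref{main} and its corollary in Section 5.

The letters $c,C$ denote positive constants whose values may vary. They depend only on $\sigma$, $T$, $x$ and on parameters that have been fixed explicitly. None of the decimal exponents below is optimized.

\section{Preliminaries}

\subsection{Occupation times and capacity}

For $\beta>0$ and a compact set $A$, let
\[
I_\beta(\mu)=\iint|y-y'|^{-\beta}\mu(dy)\mu(dy'),\qquad \Capa_\beta(A)=\sup_\mu\frac{\mu(A)^2}{I_\beta(\mu)},
\]
where the supremum is over nonzero finite measures on $A$. If $\Capa_\beta(A)>0$, then $\dim A\ge\beta$. If compact sets $A_n$ decrease to $A$, then $\Capa_\beta(A_n)\downarrow\Capa_\beta(A)$, by weak compactness and lower semicontinuity of $I_\beta$.

We shall use the Kallianpur--Robbins law for fractional Brownian motion.

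\begin{thm}[K\^ono \cite{Kono}; see also \cite{KK}]\label{kono}
Let $\mathsf B$ be a fractional Brownian motion in $\R^4$ with independent coordinates and Hurst index $1/4$, and let $c>0$. As $R\to\infty$, $(\log R)^{-1}\int_0^R\one_{\{|\mathsf B_t|\le c\}}dt$ converges in law to an exponential variable with positive mean.
\end{thm}

\subsection{Exponential martingales}

For a continuous local martingale $M$ starting at $0$, put $\mathcal E(M)=\exp(M-\frac12\langle M\rangle)$. This is a supermartingale, and
\begin{equation}\label{prod}
\mathcal E(M)\mathcal E(M')=\mathcal E(M+M')\,e^{\langle M,M'\rangle}.
\end{equation}
The symbol $\Xi$ always denotes a nonnegative random variable with $\E e^{\Xi}\le3$ under the probability in use. It may change from one occurrence to the next. By Jensen's inequality, an average of such variables with respect to a deterministic probability measure is again one.

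\subsection{Stochastic heat equation}

Let $G_r(y,y')$ be the Neumann heat kernel, and let $g_r(y)=(4\pi r)^{-1/2}e^{-y^2/(4r)}$. Both are set to zero for $r<0$. Our statements are almost sure and $\sigma^{-1}b$ is bounded, so by Girsanov's theorem we may assume $b=0$. Then, in the sense of Walsh \cite{Walsh},
\[
u(t,y)=\int_0^t\!\!\int_0^1G_{t-q}(y,y')\,\sigma(u(q,y'))\,W(dq,dy').
\]
We extend $W$ independently to a white noise on $\R^2$ and enlarge the filtration $(\F_t)$ accordingly.

For $z=(t,y)$ and $z'=(t',y')$ let $\Delta(z,z')=|t-t'|^{1/4}+|y-y'|^{1/2}$. The method of images gives the following standard bounds, for $0<r\le T+2$ and $0\le p\le1$:
\begin{gather}
G_r(y,y')\le Cr^{-1/2},\qquad\int_0^1(G_r+r|\partial_rG_r|)(y,y')\,|y-y'|^pdy'\le Cr^{p/2},\label{G1}\\
|G_r(x,x)-g_r(0)|+\int_\R\big(G_r(x,y)\one_{[0,1]}(y)-g_r(x-y)\big)^2dy\le C,\label{G2}\\
\int_0^T\!\!\int_0^1\big(G_{t-q}(y,v)-G_{t'-q}(y',v)\big)^2dv\,dq\le C\Delta(z,z')^2.\label{G3}
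\end{gather}
Define the \emph{prediction}
\[
m(s,r)=\int_0^1G_r(x,y)u(s,y)\,dy,\qquad m(s,0)=X_s.
\]
For $s'\le s$, the semigroup property gives
\begin{equation}\label{semi}
m(s,r)=m(s',s-s'+r)+\int_{s'}^s\!\int_0^1G_{s+r-q}(x,y)\,\sigma(u(q,y))\,W(dq,dy).
\end{equation}
For fixed $r>0$ the prediction is a semimartingale in $s$, with
\begin{equation}\label{dm}
d_sm(s,r)=\partial_rm(s,r)\,ds+\int_0^1G_r(x,y)\,\sigma(u(s,y))\,W(ds,dy).
\end{equation}
Finally, $\gamma_v$ denotes the density of $N(0,vI_4)$, and for real $k\ge1$ we write
\[
\e_k=e^{-k},\qquad r_k=e^{-4k},\qquad k^-=\lfloor k-2\log k\rfloor,\qquad \Gamma(r)=\sqrt{r/(2\pi)}.
\]
Note that $\Gamma'(r)=g_{2r}(0)$ and $\Gamma(r_k)=\Gamma(1)\e_k^2$.

\section{Some new tools for the critical dimension}

\subsection{Admissible measures and local linearization}

The estimates of this section are needed both under $\PP$ and under certain tilted measures.

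\begin{defn}\label{adm}
Fix a constant $C_0$. A probability $\QQ$ is \emph{admissible} if $d\QQ/d\PP$ is the value at $T$ of $\mathcal E(\iint H\cdot dW)$, where $H=\int_1^nH_j\,dj$ for some $n<\infty$, and the predictable fields $H_j$ on $[0,T]\times[0,1]$ satisfy
\begin{gather}
\Big\|\int_1^{k\wedge n}H_j\,dj\Big\|^2_{L^2([0,T]\times[0,1])}\le C_0k,\label{adm1}\\
\int_{s-D}^s\int_0^1G_{s+r-q}(y,y')|H_j(q,y')|\,dy'dq\le C_0\min\Big\{\frac{e^j\sqrt D}{j^{0.48}},\ e^{-j}\sqrt{\log(2+D/r_j)}\Big\}\label{adm2}
\end{gather}
for all $k\ge1$, $j\in[1,n]$, $0\le D\le s\le T$ and $r,y\in[0,1]$.
\end{defn}

The measure $\PP$ is admissible, with $H=0$. Under an admissible $\QQ$, the field $\widetilde W=W-H\,dq\,dy$ is an $(\F_t)$-white noise. We take continuous versions of
\begin{align*}
V(s',s,r)&=\int_{s'}^s\!\int_\R g_{s+r-q}(x-y)\,\widetilde W(dq,dy),\\
R(s',s,r)&=\int_{s'}^s\!\int_0^1G_{s+r-q}(x,y)\,\sigma(u(q,y))\,\widetilde W(dq,dy)-\sigma(X_{s'})V(s',s,r).
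\end{align*}
Let $\Omega_k$ be the event on which
\begin{align}
|u(z)-u(z')|&\le k^{0.51}(\Delta(z,z')+\e_k)&&\text{for all }z,z',\label{mod}\\
|R(s',s,r)|&\le\e_k^{1.1}&&\text{whenever }0\le s-s'\le2r_{0.8k},\ 0\le r\le r_{0.8k},\label{rem}
\end{align}
and let $\Omega_k^*=\bigcap_{j\ge k}\Omega_j$.

\begin{lem}\label{lin}
As $k\to\infty$, $\QQ(\Omega_k^*)\to1$ uniformly over admissible $\QQ$. Inequality \eqref{mod} implies
\begin{equation}\label{mreg}
|m(s,r)-X_s|\le Ck^{0.51}(r^{1/4}+\e_k)\ \ (0\le r\le1),\qquad|\partial_rm(s,r)|\le Ck^{0.51}r^{-3/4}\ \ (r_k\le r\le1).
\end{equation}
If $k$ is large and $D=k^{3/4}r_k$, then on $\Omega_k$, for $D\le s\le T$ and $0\le r\le r_k$,
\begin{equation}\label{mlin}
|m(s,r)-m(s-D,D)-\sigma(X_{s-D})V(s-D,s,r)|\le k^{-1/20}\e_k.
\end{equation}
\end{lem}

\begin{proof}
Write $u=\tilde u+\hat u$, where $\tilde u$ is the convolution of $G$ with $\sigma(u)\widetilde W$ and $\hat u$ is its convolution with $\sigma(u)H$. Use \eqref{G3} and \eqref{adm1} for the scales $j\le k$, and \eqref{adm2} for $j>k$. This gives
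\[
|\hat u(z)-\hat u(z')|\le C\sqrt k\,(\Delta+\e_k)\qquad\text{for every }k\ge1.
\]
An increment of $\tilde u$ is the terminal value of a $\QQ$-martingale with bracket at most $C\Delta^2$, so it is sub-Gaussian. The Garsia--Rodemich--Rumsey lemma gives $|\tilde u(z)-\tilde u(z')|\le\mathcal N\Delta\sqrt{\log(2+1/\Delta)}$, where every moment of $\mathcal N$ is bounded uniformly in $\QQ$. Hence
\begin{equation}\label{umod}
|u(z)-u(z')|\le C(1+\mathcal N)\sqrt k\,(\Delta+\e_k)\qquad\text{for every }k\ge1.
\end{equation}
This takes care of \eqref{mod}.

By the Burkholder--Davis--Gundy (BDG) inequality, \eqref{umod}, \eqref{G1} and \eqref{G2}, we have $\|R(s',s,r)\|_{L^p(\QQ)}\le C_p\sqrt k\,e^{-1.6k}$ in the range of \eqref{rem}. By Kolmogorov's criterion, $R$ is H\"older continuous of order $1/5$, and all moments of its H\"older constant are bounded. A union bound over a grid of mesh $e^{-100k}$, with $p$ large, shows that $\sup|R|\le\e_k^{1.2}$ in this range, outside an event of probability $Ce^{-k}$. Summing over integers $k$ proves the first assertion.

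The bounds \eqref{mreg} follow from \eqref{mod} and \eqref{G1}, since $\int G_r\,dy=1$ and $\int\partial_rG_r\,dy=0$.

To prove \eqref{mlin}, use \eqref{semi} with $s'=s-D$. There are three errors. The first is $R$. The second is
\[
|m(s-D,D+r)-m(s-D,D)|\le Ck^{0.51}D^{-3/4}r_k=Ck^{-0.0525}\e_k.
\]
The third comes from $H$. Use the first bound in \eqref{adm2} for $j\le k+0.0525\log k$ and the second for larger $j$. The result is at most $Ck^{-0.0525}\sqrt{\log k}\,\e_k$.
\end{proof}

\subsection{An evolution equation in the scale}

Fix $t_0\in[0,T)$ and an $\F_{t_0}$-measurable level $\xi\in\R^4$. For $t\in[t_0,T]$ and real $i,j\ge1$, define
\begin{gather*}
Y(s,r)=\sigma(\xi)^{-1}(m(s,r)-\xi),\qquad Y_j(s)=Y(s,r_j),\qquad\tilde\sigma(s,y)=\sigma(\xi)^{-1}\sigma(u(s,y)),\\
\ell_j(t)=\pi\int_{t_0}^t\gamma_{\Gamma(r_j)}(Y_j(s))\,ds,\qquad O_j(t)=r_j^{-1}\,\nu_{[t_0,t]}(B(\xi,\e_j)),\\
\Phi_j(s,y)=4\pi r_j\,G_{r_j}(x,y)\,\tilde\sigma(s,y)^{\top}\nabla\gamma_{\Gamma(r_j)}(Y_j(s)),\\
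N_j(t)=\int_{t_0}^t\!\int_0^1\Phi_j\cdot dW,\qquad\Sigma_{ij}(t)=\langle N_i,N_j\rangle_t=\int_{t_0}^t\!\int_0^1\Phi_i\cdot\Phi_j\,dy\,ds.
\end{gather*}
We display $\xi$ in the notation when needed. Primes refer to a second level $\xi'$.

\begin{lem}\label{evol}
We have $\partial_j\ell_j(t)=N_j(t)+E_j(t)$, where for large $j$, on $\Omega_j$,
\begin{equation}\label{Ej}
|E_j(t)|\le e^{-j/2}\ell_j(t)+3.
\end{equation}
Moreover, for all $i,j$ and any two levels,
\begin{equation}\label{cross}
|\langle N_i,N_j'\rangle_t|\le Ce^{-|i-j|}\sqrt{\ell_i(t)\,\ell'_j(t)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi(s,r)=\gamma_{\Gamma(r)}(Y(s,r))$, and put
\[
P_{ij}(s)=\int_0^1G_{r_i}(x,y)G_{r_j}(x,y)\,\tilde\sigma\tilde\sigma^{\top}(s,y)\,dy-g_{r_i+r_j}(0)I.
\]
We have $\partial_v\gamma_v=\frac12\operatorname{tr}\nabla^2\gamma_v$ and $\Gamma'(r)=g_{2r}(0)$. So It\^o's formula and \eqref{dm} give, at $r=r_j$,
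\[
d_s\varphi=\partial_r\varphi\,ds+(4\pi r_j)^{-1}dN_j+\tfrac12\operatorname{tr}\big(\nabla^2\gamma_{\Gamma(r_j)}(Y_j)P_{jj}\big)ds.
\]
Since $\partial_j=-4r\partial_r$, the equation follows with
\[
E_j(t)=2\pi r_j\int_{t_0}^t\operatorname{tr}\big(\nabla^2\gamma_{\Gamma(r_j)}(Y_j)P_{jj}\big)ds-4\pi r_j\big(\varphi(t,r_j)-\varphi(t_0,r_j)\big).
\]
The last term is at most $2$ in absolute value, because $0\le r\varphi\le1/(2\pi)$.

Next, $|\tilde\sigma\tilde\sigma^\top-I|\le C|u-\xi|$. By \eqref{mod}, \eqref{mreg}, \eqref{G1} and \eqref{G2}, on $\Omega_j$,
\begin{equation}\label{Pij}
|P_{ij}(s)|\le Cr_j^{-1/2}\big(|Y_j(s)|+j\e_j\big),\qquad i\ge j.
\end{equation}
If $|Y_j|\le j\e_j$, then $r_j|\nabla^2\gamma_{\Gamma(r_j)}(Y_j)||P_{jj}|\le Cj^3\e_j\varphi$. If $|Y_j|>j\e_j$, the same expression is at most $Ce^{-cj^2}$. This proves \eqref{Ej}.

Finally, $|\nabla\gamma_v|^2\le Cv^{-3}\gamma_v$, so
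\begin{equation}\label{grad}
\int_{t_0}^t|\nabla\gamma_{\Gamma(r_j)}(Y_j)|^2ds\le Cr_j^{-3/2}\ell_j(t).
\end{equation}
Also $\int G_{r_i}(x,y)G_{r_j}(x,y)\,dy\le C(r_i+r_j)^{-1/2}$. The Cauchy--Schwarz inequality in $s$ gives \eqref{cross}, since $(r_ir_j)^{1/4}(r_i+r_j)^{-1/2}\le e^{-|i-j|}$.
\end{proof}

The identity $N_j=\partial_j\ell_j-E_j$ provides a version of $N_j(t)$ that is continuous in $(j,t,\xi)$, and we use this version. Let $\Lambda$ be deterministic and bounded, with bounded support. Then $M=\int\Lambda_jN_j\,dj$ is a martingale by the stochastic Fubini theorem, and \eqref{cross} gives
\begin{equation}\label{crude}
\langle M\rangle=\iint\Lambda_i\Lambda_j\Sigma_{ij}\,di\,dj\le C_1\int\Lambda_j^2\,\ell_j\,dj.
\end{equation}

\subsection{A quantitative ratio ergodic estimate}

Let $\rho_1,\rho_2\in[0,1]$, and let $F:\R^4\times\R^4\to\R$ be Lipschitz, with
\begin{equation}\label{Fclass}
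|F(y_1,y_2)|+|\nabla F(y_1,y_2)|\le e^{-|y_1|}\quad\text{a.e.}
\end{equation}
Let $\mathsf G$ be a standard Gaussian vector in $\R^4$, and put $v_0=\sqrt{(\rho_1+\rho_2)/\pi}-\Gamma(\rho_1)-\Gamma(\rho_2)\ge0$. Define
\[
A_F(t)=\frac1{r_k}\int_{t_0}^tF\Big(\frac{Y(s,\rho_1r_k)}{\e_k},\frac{Y(s,\rho_2r_k)}{\e_k}\Big)ds,\qquad\bar F=\int_{\R^4}\E F(y,y+\sqrt{v_0}\,\mathsf G)\,dy.
\]

\begin{prop}\label{lln}
Let $\QQ$ be admissible and $k$ large. There is a variable $\Xi$ such that, on $\Omega_k$ and for all $t\in[t_0,T]$,
\[
\Big|A_F(t)-\frac{\bar F}{\pi}\ell_k(t)\Big|\le C\big(k^{-1/20}\ell_k(t)+k^{4/5}(1+\Xi)+k^{-10}O_{k^-}(t)\big).
\]
The constant $C$ and the threshold on $k$ do not depend on $\QQ,t_0,\xi,F,\rho_1,\rho_2$.
\end{prop}

\begin{proof}
Put $\eta=k^{-1/20}$, $K=k^{3/4}$ and $D=Kr_k$. The interval $[t_0,t_0+D]$ contributes at most $CK$ to $A_F$ and to $\ell_k$. So we may assume $t\ge t_0+D$, and we write $\mathcal I[h]=r_k^{-1}\int_{t_0+D}^th(s)\,ds$. For $s\ge t_0+D$ let
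\begin{gather*}
y(s)=\e_k^{-1}Y(s-D,D),\qquad V_l(s)=\e_k^{-1}V(s-D,s,\rho_lr_k),\quad l=1,2,\\
S=F(y+V_1,y+V_2),\qquad S^*=e^{-|y+V_1|}.
\end{gather*}
The vector $y(s)$ is $\F_{s-D}$-measurable, and $(V_1(s),V_2(s))$ is $\QQ$-independent of $\F_{s-D}$. A hat denotes the conditional expectation under $\QQ$ given $\F_{s-D}$. Call $s$ \emph{near} if $|X_s-\xi|\le k^2\e_k$, and \emph{far} otherwise. Then
\begin{equation}\label{near}
\mathcal I[\one_{\rm near}]\le Ck^8O_{k^-}(t).
\end{equation}

\emph{Step 1: freezing the coefficient.} On $\Omega_k$, the bounds \eqref{mod}, \eqref{mreg} and \eqref{mlin} give $|V_l(s)|\le k$. They also show that $m(s,\rho_lr_k)$, $m(s-D,D)$ and $X_{s-D}$ are within $k\e_k$ of $X_s$.

If $s$ is near, then $\sigma(\xi)^{-1}\sigma(X_{s-D})=I+O(k^2\e_k)$. By \eqref{mlin}, $\e_k^{-1}Y(s,\rho_lr_k)=y+V_l+O(\eta)$. So the integrand of $A_F$ differs from $S$ by at most $C\eta S^*$. If $s$ is far, then $|y|\ge ck^2$, and both the integrand and $S$ are at most $e^{-ck^2}$ in absolute value. Hence
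\begin{equation}\label{s1}
|A_F(t)-\mathcal I[S]|\le C\eta\,\mathcal I[S^*]+CK.
\end{equation}

\emph{Step 2: a martingale inequality.} For $q\in[0,D)$, the variables $\delta_i=(S-\widehat S)(t_0+q+iD)$, $i\ge1$, are martingale differences. They satisfy $|\delta_i|\le2$ and $\delta_i^2\le2(S^*+\widehat{S^*})(t_0+q+iD)$. Since $e^{z-z^2}\le1+z$ for $|z|\le1/2$, both sequences $\exp(\pm\eta\sum\delta_i-\eta^2\sum\delta_i^2)$ are supermartingales.

Let $\Xi_q$ be half the logarithm of the larger of their suprema. The maximal inequality gives $\QQ(\Xi_q>z)\le2e^{-2z}$, so $\E_\QQ e^{\Xi_q}\le3$. All partial sums satisfy $|\sum\delta_i|\le\eta\sum\delta_i^2+2\Xi_q/\eta$. Integrating over $q$ gives, for all $t$,
\begin{equation}\label{s2}
|\mathcal I[S-\widehat S]|\le2\eta\,\mathcal I[S^*+\widehat{S^*}]+2k^{4/5}\Xi.
\end{equation}
The same argument applies to $S^*$ and gives
\begin{equation}\label{s2b}
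\mathcal I[S^*]\le2\,\mathcal I[\widehat{S^*}]+Ck^{4/5}\Xi.
\end{equation}

\emph{Step 3: the conditional mean.} In each coordinate,
\[
\operatorname{Cov}(V_l,V_{l'})=\frac{\sqrt{2K+\rho_l+\rho_{l'}}-\sqrt{\rho_l+\rho_{l'}}}{2\sqrt\pi}.
\]
So $V_1$ has variance $v_1=\Gamma(K)+O(1)$. Moreover $V_2=(1+\vartheta)V_1+\sqrt{v_2}\,\mathsf G$ in joint law, with $\mathsf G$ independent of $V_1$ and $|\vartheta|+|v_2-v_0|\le CK^{-1/2}$. Therefore
\[
\widehat S=\int\gamma_{v_1}(w-y)\,\E F\big(w,\,w+\vartheta(w-y)+\sqrt{v_2}\,\mathsf G\big)\,dw.
\]
Suppose first that $|y|\le k^{0.01}K^{1/4}$. For $|w|\le k^{0.1}$ we have $\gamma_{v_1}(w-y)=(1+O(\eta))\gamma_{\Gamma(K)}(y)$, and $|\vartheta(w-y)|+|\sqrt{v_2}-\sqrt{v_0}|\le C\eta$. The region $|w|>k^{0.1}$ contributes at most $C\exp(-k^{0.1}/2)$, which is less than $\eta\gamma_{\Gamma(K)}(y)$. By \eqref{Fclass},
\[
\widehat S=(\bar F+O(\eta))\,\gamma_{\Gamma(K)}(y).
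\]
For larger $|y|$ we use $|\widehat S|+\gamma_{\Gamma(K)}(y)\le e^{-|y|/2}+Ce^{-c|y|^2/\sqrt K}$. This is at most $\exp(-k^{0.01})$, and it is at most $e^{-ck^2}$ if $s$ is far.

Put $\hat\ell=\mathcal I[\gamma_{\Gamma(K)}(y)]$. With \eqref{near} we obtain
\[
|\mathcal I[\widehat S]-\bar F\hat\ell|\le C\eta\hat\ell+k^{-10}O_{k^-}(t)+1.
\]
In the same way, $\mathcal I[\widehat{S^*}]\le C(\hat\ell+k^{-10}O_{k^-}(t)+1)$.

\emph{Step 4: conclusion.} Together with \eqref{s1}--\eqref{s2b}, these bounds give
\[
|A_F(t)-\bar F\hat\ell|\le C\big(\eta\hat\ell+k^{4/5}(1+\Xi)+k^{-10}O_{k^-}(t)\big).
\]
Now $\ell_k=A_{F_0}$ for $\rho_1=1$ and $F_0=\pi\gamma_{\Gamma(1)}(y_1)$. This function satisfies \eqref{Fclass} up to a constant factor, and $\bar F_0=\pi$. We apply the last display to $F_0$ and eliminate $\hat\ell$.
\end{proof}

Let $\psi(h)=2/\cosh^2(2h)$, so that $\int_0^\infty\psi=1$. For $n\ge j$ put
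\[
\DD_j^n(t)=\int_j^n|\Sigma_{ij}(t)-\psi(i-j)\ell_j(t)|\,di,\qquad\DD_j(t)=\DD_j^{\,j+0.01\log j}(t).
\]
By \eqref{cross},
\begin{equation}\label{tail}
\DD_j^n\le\DD_j+Cj^{-1/200}\sup_{j\le i\le n}e^{-(i-j)}\ell_i.
\end{equation}
If $\Lambda$ is nonnegative and nonincreasing on $[k,n]$ and $M=\int_k^n\Lambda_jN_j\,dj$, then \eqref{crude} has the sharper form
\begin{equation}\label{sharp}
\tfrac12\langle M\rangle=\int_k^n\!\!\int_j^n\Lambda_i\Lambda_j\Sigma_{ij}\,di\,dj\le\int_k^n\Lambda_j^2\,(\ell_j+\DD_j^n)\,dj.
\end{equation}

\begin{cor}\label{llncor}
Let $\QQ$ be admissible and $j$ large. There is a variable $\Xi$ such that, on $\Omega_j$ and for all $t$,
\begin{align}
O_j&\le C\big(\ell_j+j^{0.8}(1+\Xi)+j^{-10}O_{j^-}\big),\label{Orec}\\
\DD_j&\le C\big(j^{-0.03}\ell_j+j^{0.82}(1+\Xi)+j^{-9}O_{j^-}\big).\label{Dbound}
\end{align}
\end{cor}

\begin{proof}
For \eqref{Orec}, take $\rho_1=\rho_2=0$ and $F=\frac12e^{-|y_1|}$, and note that $O_j\le CA_F$.

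For \eqref{Dbound}, let $j\le i\le j+0.01\log j$ and $\rho=e^{-4(i-j)}$. We have
\[
\Sigma_{ij}=16\pi^2r_ir_j\int_{t_0}^t\nabla\gamma_{\Gamma(r_i)}(Y_i)^\top\big(g_{r_i+r_j}(0)I+P_{ij}\big)\nabla\gamma_{\Gamma(r_j)}(Y_j)\,ds.
\]
By \eqref{Pij}, and by splitting at $|Y_j|=j\e_j$ as before, the term with $P_{ij}$ is at most $e^{-j/2}\ell_j+1$ in absolute value. The other term is $A_F$ with $k=j$, $\rho_1=1$, $\rho_2=\rho$ and
\[
F(y_1,y_2)=16\pi^2\rho\,g_{1+\rho}(0)\,\nabla\gamma_{\Gamma(1)}(y_1)\cdot\nabla\gamma_{\Gamma(\rho)}(y_2).
\]
Let $v=\Gamma(1)+\Gamma(\rho)+v_0=\sqrt{(1+\rho)/\pi}$. Since $-\operatorname{tr}\nabla^2\gamma_v(0)=\pi^{-2}v^{-3}$, integration by parts gives
\[
\bar F=\frac{16\rho\,g_{1+\rho}(0)}{v^3}=\frac{8\pi\rho}{(1+\rho)^2}=\pi\psi(i-j).
\]
The function $F$ satisfies \eqref{Fclass} after division by $C\rho^{-1/2}=Ce^{2(i-j)}$. Apply Proposition \ref{lln} and integrate over $i$, using $\int e^{2(i-j)}di\le j^{0.02}$.
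\end{proof}

\section{Proof of Theorem \ref{ratio}}

In this section we work under $\PP$, with $t_0=0$ and deterministic levels. An omitted time argument is $T$. By Lemma \ref{lin}, almost surely $\Omega_k^*$ holds for all large $k$.

\subsection{An exponential inequality}

Let $a,\theta\in(0,1]$, let $n$ be a large real number, and put $j_0=\frac15\log n$. Define
\begin{equation}\label{Lam}
\Lambda_j=\frac{a\exp(2e^{-j/2})}{j+\theta n},\qquad M=\int_{j_0}^n\Lambda_jN_j\,dj,\qquad U(n,\xi)=M_T-\tfrac12\langle M\rangle_T.
\end{equation}
Then $\PP(U(n,\xi)\ge z)\le e^{-z}$ for all $z$.

\begin{lem}\label{expo}
On $\Omega_{j_0}^*$,
\[
\Lambda_n\ell_n+\int_{j_0}^n\frac{\Lambda_j\ell_j}{j+\theta n}\,dj\le U(n,\xi)+\tfrac12\langle M\rangle_T+C_\theta.
\]
\end{lem}

\begin{proof}
We have $-\partial_j\Lambda_j=\Lambda_j/(j+\theta n)+e^{-j/2}\Lambda_j$. Lemma \ref{evol} and an integration by parts give
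\[
M_T\ge\Lambda_n\ell_n-\Lambda_{j_0}\ell_{j_0}+\int_{j_0}^n\frac{\Lambda_j\ell_j}{j+\theta n}\,dj-3\int_{j_0}^n\Lambda_j\,dj.
\]
It remains to note that $\Lambda_j\le C_\theta/n$ and $\ell_{j_0}\le C/r_{j_0}=Cn^{4/5}$.
\end{proof}

\subsection{Estimates that are uniform in the level}

\begin{prop}\label{unif}
Let $f$ be as in Theorem \ref{ratio}. Almost surely, as $k\to\infty$ and uniformly in $\xi\in\R^4$, $t\le T$ and $n\ge k$, we have $\ell_k(\xi,t)=O(k^2)$, $\DD^n_k(\xi,t)=o(k^2)$ and
\begin{equation}\label{equivf}
\frac{\pi|\det\sigma(\xi)|}{r_k}\int_0^tf\Big(\frac{X_s-\xi}{\e_k}\Big)ds=\ell_k(\xi,t)\int f+o(k^2).
\end{equation}
In particular,
\begin{equation}\label{equiv}
\LL_{\e_k}(\xi,[0,t])=k^{-2}\ell_k(\xi,t)+o(1).
\end{equation}
\end{prop}

\begin{proof}
We first reduce to finitely many pairs $(k,\xi)$. Let $l$ be an integer, large enough that $\sup|u|\le l/2$, and let $k\in[l,l+1]$. Consider $\ell_k$, $\DD_k$, and $A_F$ for a fixed $F$ with $\rho_1=\rho_2=0$, or for $F=f(\sigma(\xi)y_1)$ with $f$ Lipschitz and compactly supported. For large $l$ these quantities are at most $1$ when $|\xi|>l$. For $|\xi|\le l$ their definitions show that they are Lipschitz in $(k,\xi)$ with constant $e^{Cl}$, uniformly in $t$.

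Up to an error $1$, it is therefore enough to estimate them on a deterministic net with at most $e^{C'l}$ points. By the Borel--Cantelli lemma, almost surely all the variables $U$ and $\Xi$ attached to the points of this net are at most $(C'+1)l$ for large $l$.

Take $\theta=1$ in \eqref{Lam}, with $a$ so small that $\frac12C_1\Lambda_j\le1/(j+n)$. By \eqref{crude} and Lemma \ref{expo}, $\Lambda_n\ell_n\le U(n,\xi)+C$. Hence $\sup_\xi\ell_k=O(k^2)$.

Let $O_l^*=\sup_\xi O_l(\xi)$. Proposition \ref{lln} with $F=\frac12e^{-|y_1|}$ gives $O_l^*\le Cl^2+Cl^{-10}O^*_{l^-}$ for large $l$. By induction, $O_l^*=O(l^2)$. Now \eqref{Dbound} and \eqref{tail} give $\DD_k^n=o(k^2)$.

If $f$ is Lipschitz, \eqref{equivf} is Proposition \ref{lln} for $F=f(\sigma(\xi)y_1)$, for which $\bar F=|\det\sigma(\xi)|^{-1}\int f$. A general $f$ lies between two compactly supported Lipschitz functions whose integrals are arbitrarily close. Since $\ell_k=O(k^2)$, \eqref{equivf} follows for $f$. The unit ball has volume $\pi^2/2$, which gives \eqref{equiv}.
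\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
Divide \eqref{equivf} by $k^2$ and use \eqref{equiv}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The upper bounds}

\begin{prop}\label{upper}
Almost surely, $\limsup_{\e\to0}\sup_\xi\LL_\e(\xi,[0,T])\le4$. Moreover, for all $\alpha\in(0,4)$,
\[
\dim\{\xi:\limsup_{\e\to0}\LL_\e(\xi,[0,T])\ge\alpha\}\le4-\alpha.
\]
\end{prop}

\begin{proof}
Take $\theta$ small and $a=1-\theta$ in \eqref{Lam}. For large $n$ we have $\Lambda_j\le1/(j+\theta n)$ on $[j_0,n]$. By \eqref{sharp} and Proposition \ref{unif},
\[
\tfrac12\langle M\rangle_T\le\int_{j_0}^n\frac{\Lambda_j\ell_j}{j+\theta n}\,dj+o(n).
\]
Lemma \ref{expo} and \eqref{equiv} now show that, almost surely and uniformly in $\xi$,
\begin{equation}\label{key}
\frac{1-\theta}{1+\theta}\,\LL_{\e_n}(\xi,[0,T])\le\frac{U(n,\xi)}n+o(1).
\end{equation}

Let $0<\alpha'<\alpha$, and choose $\theta$ with $\alpha'<\alpha(1-\theta)/(1+\theta)$. Let $n$ range over the square roots of the positive integers. Let $\mathcal G_n$ be the set of $\xi'\in(\e_n/n)\mathbb Z^4$ with $|\xi'|\le n$ and $U(n,\xi')\ge\alpha'n$. Then
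\[
\E\,\#\mathcal G_n\le Cn^8e^{(4-\alpha')n}.
\]
For small $\e$ we can choose $n=n(\e)$ with $\e\le(1-1/n)\e_n$ and $\e_n/\e\to1$. Every $\xi$ is within $\e_n/n$ of a lattice point $\xi'$, and then $B(\xi,\e)\subset B(\xi',\e_n)$. If $\e$ is small and $\LL_\e(\xi,[0,T])\ge\alpha$, then \eqref{key} forces $\xi'\in\mathcal G_n$.

If $\alpha'>4$, the sets $\mathcal G_n$ are eventually empty. This proves the first assertion. If $\alpha'<4$ and $\beta>4-\alpha'$, then $\sum_n\e_n^\beta\,\#\mathcal G_n<\infty$ almost surely. So $\{\xi:\limsup_\e\LL_\e(\xi,[0,T])>\alpha\}$ has dimension at most $\beta$. Letting the parameters vary along the rationals proves the second assertion.
\end{proof}

\subsection{A change of measure that creates a thick point}

Fix $\alpha\in(0,4)$ and $\beta\in(0,4-\alpha)$. Choose $\theta>0$ with
\[
\alpha_1:=(\alpha+2\theta)(1+\theta)<4-\beta.
\]
Let $k_0$ be a large integer, and put
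\[
k_1=k_0+\log k_0,\qquad\bj=j-k_0+k_0^{0.48}.
\]
Note that $j^{0.48}\le\bj\le j$ for $j\ge k_0$. We work in a time window $[t_0,t_1]\subset[0,T]$ with $t_0\ge r_{0.8k_0}$ and $t_1=t_0+r_{0.9k_0}$. The levels are
\[
\xi=X_{t_0}+\e_{k_0}\zeta,\qquad\zeta\in\mathcal U:=B(0,1/4).
\]
Set $L_j(t)=\ell_j(t)/\bj^{\,2}$. For an integer $n>k_1$, let $\mathcal K_n$ be the set of $\zeta\in\mathcal U$ for which some $t^*\in[t_0,t_1]$ satisfies
\begin{equation}\label{Kn}
L_{k_0}(t^*)=\alpha,\qquad\sup_{t_0\le t\le t^*}|L_{k'}(t)-L_k(t)|\le k^{-1/300}\quad\text{for all }k_0\le k\le k'\le n.
\end{equation}
These sets are compact, decrease in $n$, and are determined by $u$ up to time $t_1$.

Fix $\zeta$ and $n$. Define the stopping time
\[
\tau=t_1\wedge\inf\Big\{t\ge t_0:\ L_{k_0}(t)=\alpha\ \text{ or }\max_{k_0\le j\le n}L_j(t)=5\Big\}.
\]
For $k_0\le k\le n$ let
\[
M_k(t)=\int_{k_1}^{k\vee k_1}\frac{N_j(t\wedge\tau)}{\bj}\,dj,\qquad Z_k=\mathcal E(M_k).
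\]
For these processes and their brackets, an omitted time argument is $t_1$. By \eqref{cross} and \eqref{crude},
\begin{equation}\label{apriori}
\ell_j(\tau)\le5\bj^{\,2},\qquad\sup_{t\le\tau}|\Sigma_{ij}(t)|\le Ce^{-|i-j|}\,\bi\,\bj,\qquad\langle M_k\rangle\le C(k-k_0)
\end{equation}
for $i,j,k\in[k_0,n]$. In particular $d\QQ=Z_n\,d\PP$ defines a probability.

This probability is admissible, with $H_j=\bj^{\,-1}\Phi_j\one_{[t_0,\tau]}$ for $k_1\le j\le n$ and $H_j=0$ otherwise. Indeed, \eqref{adm1} follows from \eqref{apriori}. The left side of \eqref{adm2} is at most
\[
\frac{Cr_j}{\bj}\int_{s-D}^s\frac{|\nabla\gamma_{\Gamma(r_j)}(Y_j(q))|\,\one_{[t_0,\tau]}(q)}{(s-q+r_j)^{1/2}}\,dq.
\]
The inequality $r_j|\nabla\gamma_{\Gamma(r_j)}|\le Ce^j$ gives the first bound in \eqref{adm2}. The Cauchy--Schwarz inequality with \eqref{grad} and \eqref{apriori} gives the second. The resulting $C_0$ depends only on $\sigma$ and $T$.

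Let $\mathcal A_n(\zeta)$ be the event that $\zeta\in\mathcal K_n$, that \eqref{mod} holds for all $k\ge k_0$, and that
\begin{equation}\label{Zbound}
\log Z_k\le(\alpha+2\theta)(k-k_0)+\sqrt{k_0}\qquad\text{for all integers }k\in[k_0,n].
\end{equation}

\begin{lem}\label{first}
We have $\QQ(\mathcal A_n(\zeta))\ge1-\delta(k_0)$, where $\delta(k_0)\to0$ and $\delta(k_0)$ does not depend on $n$, $\zeta$ or $t_0$.
\end{lem}

\begin{proof}
Call an event \emph{likely} if its $\QQ$-probability tends to $1$ as $k_0\to\infty$, with this uniformity. By Lemma \ref{lin}, $\Omega_{k_0}^*$ is likely. We work on the intersection of the likely events found so far.

\emph{Step 1: the initial occupation time.} Let $s'=t_0-r_{0.8k_0}$ and
\[
\mathsf B_t=\iint_{\R^2}(g_{t-q}-g_{t_0-q})(x-y)\,\widetilde W(dq,dy),\qquad t\ge t_0.
\]
Under $\QQ$ this is a fractional Brownian motion started at time $t_0$, whose coordinates have variance $\sqrt{(t-t_0)/\pi}$. By \eqref{semi}, for $t\in[t_0,t_1]$ the difference $X_t-X_{t_0}-\sigma(X_{s'})\mathsf B_t$ is a sum of the following terms.
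\begin{itemize}
\item The term $m(s',t-s')-m(s',t_0-s')$. By \eqref{mreg} it is at most $Ck_0^{0.51}e^{-1.2k_0}$.
\item Two values of $R$, each at most $\e_{k_0}^{1.1}$.
\item The drift. By \eqref{adm2} it is at most $C\int_{k_1}^\infty e^{-j}\sqrt j\,dj\le Ck_0^{-1/2}\e_{k_0}$.
\item The contribution to $\mathsf B_t$ of the times $q<s'$. Its derivative in $t$ has $L^2(\QQ)$-norm at most $Cr_{0.8k_0}^{-3/4}$. So its supremum over the window has mean at most $Ce^{-1.2k_0}$.
\end{itemize}
It is therefore likely that $|X_t-\xi-\sigma(X_{s'})\mathsf B_t|\le\e_{k_0}/2$ on $[t_0,t_1]$.

The length of the window is $e^{0.4k_0}r_{k_0}$. Scaling and Theorem \ref{kono} give a lower bound for $O_{k_0}(t_1)$. For $l\le k_0$, the mean of $r_l^{-1}\lambda\{t\in[t_0,t_1]:|\mathsf B_t|\le C\e_l\}$ is at most $Ck_0$. So it is likely that
\begin{equation}\label{seed}
O_{k_0}(t_1)\ge k_0^{0.99},\qquad O_l(t_1)\le l^3\quad\text{for all integers }l\in[k_0-3\log k_0,k_0].
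\end{equation}

\emph{Step 2: the ergodic estimates.} For each integer $l\ge k_0$, consider the variable $\Xi$ of Corollary \ref{llncor} at $j=l$, and its average over $j\in[l,l+1]$. It is likely that all of these are at most $l^{0.1}$.

Then \eqref{Orec} and \eqref{seed} give $\ell_{k_0}(t_1)\ge ck_0^{0.99}$. Hence
\begin{equation}\label{seed2}
L_{k_0}(t_1)>\alpha.
\end{equation}
By induction, \eqref{Orec}, \eqref{apriori} and \eqref{seed} give $O_l(\tau)\le l^3$ for all integers $l\in[k_0,n]$. Now use \eqref{Dbound}, \eqref{tail} and $\bar l^{\,2}\ge l^{0.96}$. For integers $k_0\le l<n$ and all $t\le\tau$,
\begin{equation}\label{Dint}
\int_l^{l+1}\DD_j^n(t)\,dj\le Cl^{-1/200}\,\bar l^{\,2}.
\end{equation}

\emph{Step 3: the evolution of $L$.} Let $\widetilde N_j$ be the integral of $\Phi_j$ against $\widetilde W$. For $t\le\tau$ we have $N_j=\widetilde N_j+\int_{k_1}^n\bi^{\,-1}\Sigma_{ij}\,di$. By Lemma \ref{evol}, for $k_0\le k\le k'\le n$ and $t\le\tau$,
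\begin{equation}\label{Lev}
L_{k'}-L_k=\int_k^{k'}\frac{\widetilde N_j+E_j}{\bj^{\,2}}\,dj+\left[\int_k^{k'}\!\!\int_{k_1}^n\frac{\Sigma_{ij}}{\bj^{\,2}\,\bi}\,di\,dj-\int_k^{k'}\frac{2\ell_j}{\bj^{\,3}}\,dj\right].
\end{equation}
By \eqref{Ej} and \eqref{apriori}, the term with $E_j$ is at most $C/\bar k$.

For the term with $\widetilde N_j$, let $l\in[k_0,n)$ be an integer. By the BDG inequality, \eqref{crude} and \eqref{apriori}, the variable
\[
\sup_{t\le\tau}\Big|\int_l^n\frac{\widetilde N_j(t)}{\bj^{\,2}}\,dj\Big|+\int_l^{l+1}\sup_{t\le\tau}\frac{|\widetilde N_j(t)|}{\bj^{\,2}}\,dj
\]
has $L^{20}(\QQ)$-norm at most $C\bar l^{\,-1/2}\le Cl^{-0.24}$. It is therefore likely to be at most $l^{-0.1}$ for all $l$. The term with $\widetilde N_j$ in \eqref{Lev} is then at most $Ck^{-0.1}$.

It remains to treat the square bracket. By \eqref{apriori}, changing the range of $i$ to $[k,k']$ costs at most $C(\log k_0)/\bar k$. By symmetry the double integral then becomes
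\[
\int_k^{k'}\!\!\int_j^{k'}\Big(\frac1{\bj^{\,2}\,\bi}+\frac1{\bi^{\,2}\,\bj}\Big)\Sigma_{ij}\,di\,dj.
\]
The weight differs from $2\bj^{\,-3}$ by at most $C(i-j)\bj^{\,-4}$, so replacing it by $2\bj^{\,-3}$ costs at most $C/\bar k$. By \eqref{Dint}, replacing $\Sigma_{ij}$ by $\psi(i-j)\ell_j$ costs at most
\[
C\int_k^\infty j^{-1/200}\,\bj^{\,-1}dj\le Ck^{-1/200}\log k.
\]
Finally $\int_j^{k'}\psi(i-j)\,di=1-O(e^{-4(k'-j)})$. So the two integrals in the bracket cancel, up to a further $C/\bar k$.

For large $k_0$, the inequality in \eqref{Kn} therefore holds with $t^*=\tau$. In particular $L_j(\tau)\le\alpha+k_0^{-1/300}<5$ for all $j\in[k_0,n]$. With \eqref{seed2} and the definition of $\tau$, this forces $L_{k_0}(\tau)=\alpha$. Thus $\zeta\in\mathcal K_n$.

\emph{Step 4: the density.} The process $\widetilde M_k=M_k-\langle M_k,M_n\rangle$ is a $\QQ$-martingale, and
\[
\log Z_k=\widetilde M_k+\tfrac12\langle M_k\rangle+\langle M_k,M_n-M_k\rangle.
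\]
By \eqref{apriori},
\begin{equation}\label{split}
|\langle M_k,M_n-M_k\rangle|\le C.
\end{equation}
By \eqref{sharp}, \eqref{Dint} and Step 3, $\frac12\langle M_k\rangle\le(\alpha+\theta)(k-k_0)$ for integers $k$, if $k_0$ is large. Since $\langle M_k\rangle\le C(k-k_0)$,
\[
\QQ\big(\widetilde M_k>\theta(k-k_0)+\tfrac12\sqrt{k_0}\big)\le\exp\big(-c\theta^2(k-k_0)-c\theta\sqrt{k_0}\big).
\]
Summing over $k$ shows that \eqref{Zbound} is likely.
\end{proof}

\subsection{The second moment and the lower bounds}

\begin{lem}\label{second}
For large $k_0$, all $n$ and all distinct $\zeta,\zeta'\in\mathcal U$,
\[
\E\big[Z_nZ_n'\one_{\mathcal A_n(\zeta)\cap\mathcal A_n(\zeta')}\,\big|\,\F_{t_0}\big]\le e^{2\sqrt{k_0}}\,|\zeta-\zeta'|^{-\alpha_1}.
\]
\end{lem}

\begin{proof}
Take the least integer $l\ge k_0$ with $l^4\e_l\le|\xi-\xi'|=\e_{k_0}|\zeta-\zeta'|$, and let $k=l\wedge n$. This number is deterministic. For large $k_0$,
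\begin{equation}\label{ksplit}
k-k_0\le(1+\theta)\big(\log(1/|\zeta-\zeta'|)+1+4\log k_0\big).
\end{equation}
Put $M''=M_n'-M_k'$. By \eqref{prod},
\[
Z_nZ_n'=Z_k'\ \mathcal E(M_n+M'')\,\exp\big(\langle M_n,M''\rangle-\langle M_k',M''\rangle\big).
\]
The second bracket is bounded, by \eqref{split}. We claim that the first is bounded on $\mathcal A_n(\zeta)$. It vanishes if $k=n$. Otherwise it equals
\[
\int_{k\vee k_1}^n\int_{k_1}^n\frac{\langle N_i,N_j'\rangle_{\tau\wedge\tau'}}{\bi\,\bj}\,di\,dj.
\]
By \eqref{cross} and \eqref{apriori}, the integrand is at most $Ce^{-|i-j|}$ in absolute value. So the region $|i-j|>2\log j$ contributes at most $C\int_1^\infty j^{-2}dj$.

Suppose that $|i-j|\le2\log j$. Then $\e_i\le j^2\e_j$, and \eqref{mreg} gives $|m(s,r_i)-m(s,r_j)|\le Cj^{2.51}\e_j$. On the other hand $|\xi-\xi'|\ge j^4\e_j$. So at each time $s$, either $|Y_i(s)|\ge cj^2\e_i$ or $|Y_j'(s)|\ge cj^2\e_j$. The integrand is then at most $e^{Cj-cj^4}$. This proves the claim.

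On $\mathcal A_n(\zeta)\cap\mathcal A_n(\zeta')$ we conclude from \eqref{Zbound} that
\[
Z_nZ_n'\le C\,e^{(\alpha+2\theta)(k-k_0)+\sqrt{k_0}}\ \mathcal E(M_n+M'').
\]
The last factor has conditional expectation at most $1$. Now use \eqref{ksplit}.
\end{proof}

\begin{prop}\label{lower}
Let $J\subset(0,T]$ be a compact interval of positive length, and let $0<\alpha'<\alpha$. Almost surely, $\dim\mathcal R(\alpha',J)\ge\beta$.
\end{prop}

\begin{proof}
\emph{One window.} Let $d\zeta$ be normalized Lebesgue measure on $\mathcal U$, and let
\[
\mu_n(d\zeta)=Z_n(\zeta)\one_{\mathcal A_n(\zeta)}\,d\zeta.
\]
This measure is carried by $\mathcal K_n$. The variable $\E[\mu_n(\mathcal U)|\F_{t_0}]$ is at most $1$, and its mean is at least $1-\delta(k_0)$ by Lemma \ref{first}. So it is at least $1/2$ on an event of probability at least $1-2\delta(k_0)$. Since $\alpha_1+\beta<4$, Lemma \ref{second} gives
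\[
\E\big[\mu_n(\mathcal U)^2+I_\beta(\mu_n)\,\big|\,\F_{t_0}\big]\le Ce^{2\sqrt{k_0}}.
\]
On that event, the Paley--Zygmund and Markov inequalities give, for large $k_0$,
\[
\PP\big(\mu_n(\mathcal U)\ge\tfrac14,\ I_\beta(\mu_n)\le e^{5\sqrt{k_0}}\,\big|\,\F_{t_0}\big)\ge p:=e^{-3\sqrt{k_0}}.
\]
Thus the event $\{\Capa_\beta(\mathcal K_n)\ge e^{-5\sqrt{k_0}}/16\}$ has conditional probability at least $p$ there. As $n\to\infty$ these events decrease to
\[
\mathcal S=\{\Capa_\beta(\mathcal K)\ge e^{-5\sqrt{k_0}}/16\}\in\F_{t_1},\qquad\text{where }\mathcal K=\bigcap_n\mathcal K_n.
\]
Their conditional probabilities decrease as well, so
\begin{equation}\label{window}
\PP\big(\PP(\mathcal S|\F_{t_0})\ge p\big)\ge1-2\delta(k_0).
\end{equation}

Let $\zeta\in\mathcal K$. By compactness and continuity, \eqref{Kn} holds for all $n$ with a single $t^*$. So $L_k$ converges uniformly on $[t_0,t^*]$, and its limit at $t^*$ is at least $\alpha-k_0^{-1/300}$. This exceeds $\alpha'$ for large $k_0$. We have $\bar k/k\to1$, and \eqref{equiv} holds at all levels simultaneously. Hence $X$ has a renormalized local time at $\xi$ on $[t_0,t^*]$, of mass at least $\alpha'$. If the window lies in $J$, it follows that $\dim\mathcal R(\alpha',J)\ge\beta$ almost surely on $\mathcal S$.

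\emph{Many windows.} The interval $J$ contains $w\ge ce^{3.6k_0}$ consecutive windows. Let $\mathcal S_1,\dots,\mathcal S_w$ be the corresponding events. Let $p_i$ be the conditional probability of $\mathcal S_i$ at the start of the $i$-th window. By \eqref{window} and Markov's inequality,
\[
\PP\Big(\sum_ip_i<wp/2\Big)\le4\delta(k_0).
\]
The sequence $\prod_{i\le l}\one_{\mathcal S_i^c}e^{p_i}$ is a supermartingale, because $(1-p_i)e^{p_i}\le1$. Therefore the probability that no $\mathcal S_i$ occurs is at most $4\delta(k_0)+e^{-wp/2}$. This tends to $0$ as $k_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{lower} to rational parameters and to intervals with rational endpoints. By monotonicity, almost surely $\dim\mathcal R(\alpha,J)\ge4-\alpha$ for all $\alpha\in(0,4)$ and all $J$. Moreover,
\[
\mathcal R(\alpha,J)\subset\{\xi:\liminf_{\e\to0}\LL_\e(\xi,J)\ge\alpha\}\subset\{\xi:\limsup_{\e\to0}\LL_\e(\xi,J)\ge\alpha\}.
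\]
So Proposition \ref{upper} gives (ii) and (iii). These sets are nonempty for every $\alpha<4$. With Proposition \ref{upper} again, this gives the first assertion of (i).

Only points within $\e$ of $X(J)$ contribute to the supremum in \eqref{ETlaw}, and $\det\sigma$ is uniformly continuous. This gives the upper bound in \eqref{ETlaw}. For the lower bound, apply the first assertion to small subintervals of $J$ that contain a minimum point of $|\det\sigma(X_t)|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mult}]
Let $\xi\in\mathcal R(\alpha,J)$. The renormalized local time at $\xi$ is continuous and not constant, so it defines a nonzero measure without atoms. It is constant on every closed interval on which $X\ne\xi$. Hence this measure is carried by the closed set $\{t\in J:X_t=\xi\}$. That set is therefore uncountable, and so it has the cardinality of the continuum. Let $\alpha\to0$ in Theorem \ref{main}(iii).
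\end{proof}

\begin{rem}
\begin{enumerate}
\item Let $0<\alpha<\alpha'<4$. By Theorem \ref{main}(ii), the set of $\xi$ for which all limit points of $\LL_\e(\xi,J)$ lie in $[\alpha,\alpha']$ also has dimension $4-\alpha$. We have not determined the dimension of the set on which the limit is exactly $\alpha$.
\item The space-time field $(t,x)\mapsto u(t,x)$, whose critical dimension is $6$, is not covered here. Step 2 of the proof of Proposition \ref{lln} uses that the parameter is one-dimensional.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}
\bibitem{AHS} A\"id\'ekon, E., Hu, Y., Shi, Z.: Points of infinite multiplicity of planar Brownian motion: measures and local times. Ann. Probab. \textbf{48}, 1785--1825 (2020)

\bibitem{BBK} Bass, R.F., Burdzy, K., Khoshnevisan, D.: Intersection local time for points of infinite multiplicity. Ann. Probab. \textbf{22}, 566--625 (1994)

\bibitem{Ber} Berestycki, N.: An elementary approach to Gaussian multiplicative chaos. Electron. Commun. Probab. \textbf{22}, no. 27 (2017)

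\bibitem{BN} Boufoussi, B., Nachit, Y.: Local times for systems of non-linear stochastic heat equations. arXiv preprint (March 2021)

\bibitem{CG} Catellier, R., Gubinelli, M.: Averaging along irregular curves and regularisation of ODEs. Stochastic Process. Appl. \textbf{126}, 2323--2366 (2016)

\bibitem{DKN} Dalang, R.C., Khoshnevisan, D., Nualart, E.: Hitting probabilities for systems of non-linear stochastic heat equations with multiplicative noise. Probab. Theory Relat. Fields \textbf{144}, 371--427 (2009)

\bibitem{DMX1} Dalang, R.C., Mueller, C., Xiao, Y.: Polarity of points for Gaussian random fields. Ann. Probab. \textbf{45}, 4700--4751 (2017)

\bibitem{DMX2} Dalang, R.C., Mueller, C., Xiao, Y.: Polarity of almost all points for systems of nonlinear stochastic heat equations in the critical dimension. Ann. Probab. \textbf{49}, 2573--2598 (2021)

\bibitem{DNP} Dalang, R.C., Nualart, D., Pu, F.: Sharp upper bounds on hitting probabilities for the solution to the stochastic heat equation on the line. arXiv:2508.11859 (2025)

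\bibitem{Dav} Daviaud, O.: Thick points for the Cauchy process. Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{41}, 953--970 (2005)

\bibitem{DPRZ} Dembo, A., Peres, Y., Rosen, J., Zeitouni, O.: Thick points for planar Brownian motion and the Erd\H{o}s--Taylor conjecture on random walk. Acta Math. \textbf{186}, 239--270 (2001)

\bibitem{DEK} Dvoretzky, A., Erd\H{o}s, P., Kakutani, S.: Points of multiplicity $\mathfrak c$ of plane Brownian paths. Bull. Res. Council Israel \textbf{7F}, 175--180 (1958)

\bibitem{ET} Erd\H{o}s, P., Taylor, S.J.: Some problems concerning the structure of random walk paths. Acta Math. Acad. Sci. Hungar. \textbf{11}, 137--162 (1960)

\bibitem{FKM} Foondun, M., Khoshnevisan, D., Mahboubi, P.: Analysis of the gradient of the solution to a stochastic heat equation via fractional Brownian motion. Stoch. Partial Differ. Equ. Anal. Comput. \textbf{3}, 133--158 (2015)

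\bibitem{Fri} Friesen, M.: Regular occupation measures of Volterra processes. arXiv:2404.05381 (2024)

\bibitem{HLX} Hakiki, Y., Lee, C.Y., Xiao, Y.: Polarity of points for Gaussian random fields in critical dimension. arXiv:2604.08129 (2026)

\bibitem{Jego} Jego, A.: Planar Brownian motion and Gaussian multiplicative chaos. Ann. Probab. \textbf{48}, 1597--1643 (2020)

\bibitem{KK} Kasahara, Y., Kosugi, N.: A limit theorem for occupation times of fractional Brownian motion. Stochastic Process. Appl. \textbf{67}, 161--175 (1997)

\bibitem{Kono} K\^ono, N.: Kallianpur--Robbins law for fractional Brownian motion. In: Probability Theory and Mathematical Statistics (Tokyo, 1995), pp. 229--236. World Scientific (1996)

\bibitem{Le} L\^e, K.: A stochastic sewing lemma and applications. Electron. J. Probab. \textbf{25}, no. 38 (2020)

\bibitem{PT} Perkins, E.A., Taylor, S.J.: Uniform measure results for the image of subsets under Brownian motion. Probab. Theory Relat. Fields \textbf{76}, 257--289 (1987)

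\bibitem{Tal} Talagrand, M.: Multiple points of trajectories of multiparameter fractional Brownian motion. Probab. Theory Relat. Fields \textbf{112}, 545--563 (1998)

\bibitem{Walsh} Walsh, J.B.: An introduction to stochastic partial differential equations. In: \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV, Lecture Notes in Math. 1180, pp. 265--439. Springer (1986)
\end{thebibliography}

\end{document}
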